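\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cSet}{\mathbf{cSet}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Gen}{\mathsf{Gen}}
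\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\rt}{\surd}

\title{Strict Path Algebra in Models of Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In homotopy type theory the groupoid laws for identity types and the
  functoriality of transport hold only up to further identifications.
  We determine which of the standard laws can be made judgemental
  without giving up univalence. Two of them cannot be combined: if
  inverses cancel strictly and transport strictly preserves
  concatenation, then the theory is inconsistent. We show that this is
  the only obstruction, by giving models of all the laws with either
  one of these two left out. The main step is a univalent universe that
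  classifies fibrations with strictly functorial transport. We obtain
  it by adapting the construction of universes from a tiny interval due
  to Licata, Orton, Pitts and Spitters, using a notion of path in which
  every generating cell is carried by a single cube.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Homotopy Type Theory (HoTT)~\cite{HoTT} treats proofs of equality as
paths. Paths can be concatenated and reversed, functions act on them,
and elements of a family of types can be transported along them. These
operations obey the expected laws, but only up to higher paths. Much of
the labour in a formal proof goes into inserting those higher paths and
then reasoning about them. One would therefore like the laws to hold as
judgemental equalities. Bocquet~\cite{Bocquet} studies when extensions
of this kind are conservative, and D'Angelo, Cohen, Serafin and
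Kozen~\cite{DCSK} study axioms for strict equality in higher identity
types. Our concern is a more basic question: \emph{which of the laws of
  path algebra can be judgemental in the presence of a hierarchy of
  univalent universes?}

Existing models supply either strictness or univalence. The groupoid
model of Hofmann and Streicher~\cite{HS} is strict, but its univalent
universe contains only sets. Warren's model in strict
$\omega$-groupoids~\cite{Warren} is not truncated, but has no univalent
hierarchy. Van den Berg and Garner~\cite{BG} obtained strictly
associative concatenation from Moore paths. Orton and Pitts~\cite{OP}
built non-truncated Moore-path models with function extensionality, and
left the question of univalent universes open. The effective Kan
fibrations of van den Berg and Faber~\cite{BF} have functorial transport
along Moore paths and admit a classifier, but univalence is not
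established in that work. In the other direction, the simplicial and
cubical models~\cite{KL,CCHM,ABCHFL} are univalent, and their
concatenation comes from Kan filling and is not strictly associative.
Inside HoTT one can make concatenation associative by passing to a
Yoneda encoding of the identity type (see~\cite{unimath}), but this
does not make the action of functions or transport strictly functorial.
We know of no earlier model of a univalent hierarchy in which they are.

In this paper we answer the question for the laws listed in
Fig.~\ref{fig:laws}. These include the category laws, the functor laws
for $\ap$ and transport, and the rules that compute transport in
product, function, sum and identity types. The operations are the usual
ones defined by path induction, so no new constants are added.
Section~\ref{sec:nogo} shows that two of the laws are jointly
inconsistent with univalence. The rest of the paper shows that every set
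of laws avoiding this pair is consistent.

The difficulty lies in the universe. A family $B:A\to\U$ gets its
transport from the generic family over $\U$. Hence the universe has to
remember how each of its families transports, and has to do so without
acquiring any new homotopy. Licata, Orton, Pitts and
Spitters~\cite{LOPS} showed how to store such information. The interval
$\I$ in cubical sets is \emph{tiny}, meaning that $X\mapsto X^\I$ has a
right adjoint. Transposing across this adjunction turns a structure on
the paths of a base into a structure on its points, and the latter has a
classifier.

Their method does not apply directly to our problem. Strictly
associative paths are words of cells. To make the type of words fibrant
we adjoin fillers, and a filler for a box of words is spread over many
cubes of the base. Our solution, in Section~\ref{sec:paths}, is to
adjoin only those fillers that come with a single cube containing all
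their data. We prove that in a fibrant type such a cube can always be
found. In Section~\ref{sec:univ} we then apply the construction
of~\cite{LOPS} once for each depth of nesting of fillers. The result
(Theorem~\ref{thm:univ}) is a univalent universe that classifies
fibrations with strictly functorial transport.

Section~\ref{sec:app} derives the two models. The first uses this
universe and has functorial transport. The second lives in simplicial
sets and has strict inverses; it uses a simpler instance of the same
right adjoint construction. We work in ZFC with a sequence
$\kappa_0<\kappa_1<\cdots$ of inaccessible cardinals. Our results are
about consistency and semantics, and we make no claim about canonicity
or decidability of type checking.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Internal description of path algebra}
\label{sec:laws}

Let $\TT$ be intensional Martin-L\"of type theory with $\Pi$- and
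$\Sigma$-types (with $\eta$), empty, unit and sum types, natural
numbers, identity types $\Id_A(x,y)$, and a non-cumulative hierarchy of
univalent universes $\U_0:\U_1:\cdots$. Every type has a level $n$, and
the types of level $n$ correspond to the elements of $\U_n$. The types
$B\times C$ and $B\to C$ are the non-dependent cases of $\Sigma$ and
$\Pi$. The identity eliminator $\mathsf{J}$ is based path induction,
with its judgemental computation rule. We reserve $=$ for judgemental
equality, and for strict equality in a model.

For $p:\Id_A(x,y)$ and $b:B\,x$, let $\tr^B(p,b):B\,y$ be the instance
of $\mathsf{J}$ whose motive $B$ does not depend on the path. The other
operations are
\begin{equation}
  \label{eq:ops}
  p\cdot q=\tr^{z.\Id(x,z)}(q,p)\qquad
  p^{-1}=\tr^{z.\Id(z,x)}(p,\refl)\qquad
  \ap_f\,p=\tr^{z.\Id(f\,x,f\,z)}(p,\refl).
\end{equation}
Each equation in Fig.~\ref{fig:laws} holds in $\TT$ up to a
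path~\cite[Chapter~2]{HoTT}. The equations $p\cdot\refl=p$,
$\refl^{-1}=\refl$, $\ap_f\,\refl=\refl$ and $\tr^B(\refl,b)=b$ are
already judgemental.

\begin{figure}[t]
  \begin{gather*}
    (p\cdot q)\cdot r=p\cdot(q\cdot r)\qquad
    \refl\cdot p=p\qquad
    (p^{-1})^{-1}=p\qquad
    (p\cdot q)^{-1}=q^{-1}\cdot p^{-1}\\[1ex]
    \ap_f(p\cdot q)=\ap_f\,p\cdot\ap_f\,q\qquad
    \ap_f(p^{-1})=(\ap_f\,p)^{-1}\\
    \ap_{\id}\,p=p\qquad
    \ap_{g\circ f}\,p=\ap_g(\ap_f\,p)\qquad
    \ap_{\lambda\_.c}\,p=\refl\\[1ex]
    \tr^{B\circ f}(p,b)=\tr^B(\ap_f\,p,b)\qquad
    \tr^{\_.C}(p,c)=c\\[1ex]
    \tr^{x.B\,x\times C\,x}(p,(b,c))=(\tr^B(p,b),\tr^C(p,c))\\
    \tr^{x.B\,x\to C\,x}(p,h)=\lambda b.\,\tr^C(p,h(\tr^B(p^{-1},b)))\\
    \tr^{x.B\,x+C\,x}(p,\mathsf{inl}\,b)=\mathsf{inl}(\tr^B(p,b))\qquad
    \tr^{x.B\,x+C\,x}(p,\mathsf{inr}\,c)=\mathsf{inr}(\tr^C(p,c))\\
    \tr^{x.\Id_C(f\,x,g\,x)}(p,q)=(\ap_f\,p)^{-1}\cdot q\cdot\ap_g\,p
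    \quad\text{(for $f,g:A\to C$)}\\[1ex]
    \text{(comp)}\quad\tr^B(p\cdot q,b)=\tr^B(q,\tr^B(p,b))\qquad\qquad
    \text{(canc)}\quad p\cdot p^{-1}=\refl
  \end{gather*}
  \vspace{-4ex}
  \caption{The laws of path algebra}
  \label{fig:laws}
\end{figure}

\begin{theorem}[\textbf{Main theorem}]
  \label{thm:main}
  Let $S$ be a set of laws from Fig.~\ref{fig:laws}. The extension of
  $\TT$ by $S$, as judgemental equalities at all levels, is consistent
  if and only if $S$ does not contain both \textup{(comp)} and
  \textup{(canc)}.
\end{theorem}

This is the conjunction of Theorems~\ref{thm:nogo}, \ref{thm:model1}
and~\ref{thm:model2} below. The models are built in two presheaf
toposes. One is $\sSet$, simplicial sets. The other is $\cSet$,
presheaves on the cartesian cube category, which is the free
finite-product category on an object $\I$ with two points. For
$\E=\sSet$~\cite{KL} and for $\E=\cSet$~\cite{Awodey} we use the
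following known facts.
\begin{itemize}
\item[(E1)] $\E$ has a model structure whose cofibrations are the
  monomorphisms. In $\sSet$ the fibrations are the Kan fibrations. In
  $\cSet$ they are the maps with the right lifting property against all
  \emph{boxes}
  \[
    (Q_0\times\I)\cup\mathrm{graph}(r)\ \subseteq\ Q\times\I
    \qquad(Q_0\subseteq Q,\ r:Q\to\I).
  \]
\item[(E2)] Fibrations are closed under dependent products along
  fibrations and under finite sums over a base. The natural number
  object is fibrant.
\item[(E3)] For each $n$ there is a univalent fibration $\El\to\V_n$
  with $\kappa_n$-small fibres, where $\V_n$ is fibrant and
  $\kappa_{n+1}$-small. Every $\kappa_n$-small fibration is a pullback
  of it. Moreover, a presentation as such a pullback that is given over
  a subobject of the base extends to the whole base.
\end{itemize}
In both cases the inclusion of a vertex in a representable is a trivial
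cofibration. So if some vertex of a cell lifts along a fibration, the
whole cell lifts. Consequently \emph{the image of a fibration is a
  summand of its codomain}.

We also use the extensional type theory of the topos $\E$, with its
quotients and its subobject classifier $\Omega$. A type $A$ in context
$\Gamma$ is identified with the corresponding map $A\to\Gamma$.

\begin{definition}[\textbf{path systems}]
  \label{def:system}
  A \emph{path category} on a type $A$ is a family $P(x,y)$, for
  $x,y:A$, with operations $\refl$, $\cdot$ and $(-)^{-1}$ that satisfy
  the category laws, $(p^{-1})^{-1}=p$ and
  $(p\cdot q)^{-1}=q^{-1}\cdot p^{-1}$ strictly. A \emph{morphism} of
  path categories preserves these operations.

  A \emph{path system} $\Pa$ assigns a path category $\Pa_\Gamma A$ to
  every type $A$ in every context $\Gamma$. The assignment must be
  functorial in commutative squares from $A\to\Gamma$ to
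  $A'\to\Gamma'$, must commute with pullback along maps of contexts, and
  must satisfy the following.
  \begin{itemize}
  \item[(P1)] $\Pa_\Gamma\Gamma$ has only identity arrows.
  \item[(P2)] If $A_0$ is a summand of $A$, then every arrow with source
    in $A_0$ comes from $\Pa_\Gamma A_0$.
  \item[(P3)] If $A\to\Gamma$ is a fibration, then
    $\Pa_\Gamma A\to A\times_\Gamma A$ is a fibration, which is
    $\kappa_n$-small if $A\to\Gamma$ is, and $\refl:A\to\Pa_\Gamma A$ is
    a trivial cofibration.
  \end{itemize}
  We omit $\Gamma$ when it is terminal or is the ambient context of an
  internal argument.
\end{definition}

Note that $\Pa_\Gamma A$ depends only on the underlying type of $A$, and
not on any chosen fillers in $A$. This is what will allow arbitrary
functions to preserve concatenation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A ``no-go'' theorem for strict groupoid actions}
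\label{sec:nogo}

The laws (comp) and (canc) together say that transport along any path
has a judgemental retraction. By univalence, any type is then a
judgemental retract of any equivalent type in the same universe. This is
far too much, because a contractible type is equivalent to its own type
of endofunctions, and Lawvere's diagonal argument~\cite{Lawvere}
applies.

\begin{theorem}
  \label{thm:nogo}
  In $\TT$ extended by \textup{(comp)} and \textup{(canc)}, every type
  is a set. Hence that theory is inconsistent.
\end{theorem}
\begin{proof}
  Let $A:\U_n$, $a:A$ and $\ell:\Id_A(a,a)$. The type
  $C=\Sigma_{y:A}\Id_A(a,y)$ is contractible. Univalence implies
  function extensionality, so $C\to C$ is contractible too. By
  univalence there is a path $p:\Id_{\U_n}(C\to C,\,C)$. Put
  \[
    \mathsf{lam}\,g=\tr^{X.X}(p,g)\qquad\qquad
    \mathsf{app}\,c=\tr^{X.X}(p^{-1},c).
  \]
  The two laws give
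  $\mathsf{app}(\mathsf{lam}\,g)=\tr^{X.X}(p\cdot p^{-1},g)=g$. Define
  \[
    f\,c=(\fst\,c,\ \ell\cdot\snd\,c)\qquad
    w\,c=f(\mathsf{app}\,c\,c)\qquad
    e=w(\mathsf{lam}\,w).
  \]
  Then
  $e=f(\mathsf{app}(\mathsf{lam}\,w)(\mathsf{lam}\,w))
  =f(w(\mathsf{lam}\,w))=f\,e$, and therefore
  $\snd\,e=\ell\cdot\snd\,e$. Cancelling $\snd\,e$ with the
  propositional groupoid laws gives a path from $\ell$ to $\refl$. So
  $A$ is a set. But $\U_0:\U_1$ is not a
  set~\cite[Example~3.1.9]{HoTT}.
\end{proof}

\begin{remark}
  The argument uses no $\eta$-rule for the unit type or for any
  inductive type. It shows that a model with function extensionality in
  which transport is a strict groupoid action can have only sets in a
  univalent universe, as happens in~\cite{HS}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Paths carried by cubes}
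\label{sec:paths}

In this section and the next we work in $\cSet$. We construct a path
system $\M$ by starting from identity arrows and repeatedly adjoining
fillers. The first round of fillers already provides non-trivial paths,
since the two ends of a filling problem are allowed to move.

A \emph{filling problem} in a path category $P$ on $A$ consists of
\[
  x,y:\I\to A\qquad r:\I\qquad\varphi:\Omega\qquad
  h:(i:\I)\to(\varphi\vee i=r)\to P(x\,i,y\,i).
\]
A \emph{filler} for it is an element of $(i:\I)\to P(x\,i,y\,i)$ that
extends $h$. We write $\Fill\,P\to\Prob\,P$ for the projection from
problems with a filler to problems. If $P\to A\times A$ is a fibration,
this projection is a trivial fibration. Indeed, to lift it against
$W_0\subseteq W$ is to lift $P\to A\times A$ against the box with $Q=W$
and $Q_0=W_0\cup\{\varphi\}$.

\begin{definition}[\textbf{the path categories $\M^dA$}]
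  \label{def:M}
  We define $\M^dA$ by recursion on $d\in\N$, internally and
  functorially in $A$, in such a way that $\M^d1$ is trivial. Let
  $\M^0A$ have only identity arrows.

  A \emph{template} $\theta:\Theta_d$ consists of a number $N$, an
  equivalence relation $\sim$ on $\I^N$, and a filling problem
  $(x,y,r,\varphi,h)$ in $\M^dJ_\theta$, where $J_\theta=\I^N/{\sim}$.
  The path category $\M^{d+1}A$ is freely generated by $\M^dA$ and
  arrows
  \[
    [\theta,z,i]:z(x\,i)\to z(y\,i)\qquad
    (\theta:\Theta_d,\ z:J_\theta\to A,\ i:\I)
  \]
  subject to the relations
  \begin{align}
    [\theta,z,i]&=\M^dz\,(h\,i)&&\text{if }\varphi\vee i=r,
                                  \label{eq:r1}\\
    [\theta,z,i]&=\refl&&\text{if $z$ is constant.}\label{eq:r2}
  \end{align}
  A function $f:A\to A'$ acts by $[\theta,z,i]\mapsto[\theta,f\circ z,i]$.
  Finally, $\M A$ is the colimit of the $\M^dA$.
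\end{definition}

When both conditions hold the two right-hand sides agree, because $z$
then factors through $1$ and $\M^d1$ is trivial. The action of $f$
respects both relations. By~\eqref{eq:r2}, $\M^{d+1}1$ is again trivial.
(Paths that reduce to $\refl$ on a cofibration go back to Swan's
identity types~\cite{Swan}.)

Write $\Gen^dA$ for the type of triples $(\theta,z,i)$, and
$\partial\Gen^dA$ for the subtype on which one of the two conditions
holds. The inclusion
\begin{equation}
  \label{eq:gen}
  \partial\Gen^dA\ \subseteq\ \Gen^dA
\end{equation}
is a box. Here $Q$ is the object of pairs $(\theta,z)$, and $Q_0$ is the
subobject where $\varphi$ holds or $z$ is constant.

Path categories are finitary algebraic structures, so the free
construction is computed separately at each cube $c$. It freely adjoins
to $(\M^dA)(c)$ the elements of $(\Gen^dA)(c)$ that are not in
$(\partial\Gen^dA)(c)$. Call these elements \emph{letters}. Every arrow
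of $\M A$ at stage $c$ is then a unique word in letters and their formal
reverses. It follows that $\M^d$ commutes with pullback along maps of
contexts, and that $\M^dA\to\M^{d+1}A$ is monic. It also follows that
$\M^d$ preserves monomorphisms, since a monomorphism is injective on
triples and reflects constancy of $z$.

A letter $[\theta,z,i]$ at stage $c$ determines a map
$c\times\I^N\to A$. We call its image the \emph{support} of the letter.
The support is a quotient of a cube, so it is connected, and it contains
the source and the target of the letter. A word lies in $\M_\Gamma K$,
for a subobject $K\subseteq A$, as soon as $K$ contains its endpoints
and the supports of its letters. This proves (P1) and (P2). For (P3) we
need to know that the restriction to fillers carried by one cube loses
nothing when $A$ is fibrant.

\begin{lemma}[\textbf{covering by one cube}]
  \label{lem:cover}
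  Let $\pi:A\to Q$ be a fibration with a section $a$, where $Q$ is
  inhabited. Let $K\subseteq A$ be a connected subobject that contains
  the image of $a$ and is generated by finitely many cubes. Then for
  some $N$ there is a map $f:Q\times\I^N\to A$ over $Q$ whose image
  contains $K$.
\end{lemma}
\begin{proof}
  Since $K$ is connected, its generating cubes can be listed so that
  each one shares a vertex with the image of $a$ or with an earlier one.
  We start from $N=0$ and $f=a$ and absorb the cubes one at a time.

  Suppose given $f:Q\times\I^N\to A$ over $Q$ and $g:\I^m\to A$, with
  $g(v)=f(q,w)$ for vertices $v$ and $(q,w)$. Let $L$ be the pushout
  obtained by gluing $\I^m$ to $Q\times\I^N$ at these vertices. The maps
  \[
    u\mapsto(u,v)\quad(u\in Q\times\I^N)\qquad\qquad
    t\mapsto(\pi(g\,t),w,t)\quad(t\in\I^m)
  \]
  are monomorphisms into $Q\times\I^N\times\I^m$, and their images meet
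  exactly in the glued vertex. So they define a monomorphism
  $j:L\to Q\times\I^{N+m}$. The map $Q\times\I^N\to L$ is a pushout of
  the trivial cofibration $v:1\to\I^m$. Its composite with $j$ is a
  composite of boxes with $Q_0=\emptyset$. By two-out-of-three, $j$ is a
  trivial cofibration. Hence $[f,g]:L\to A$ extends along $j$ over $Q$,
  and the image of the extension contains the images of $f$ and $g$.
\end{proof}

\begin{proposition}
  \label{prop:M}
  $\M$ is a path system on $\cSet$.
\end{proposition}
\begin{proof}
  Only (P3) remains. Smallness is clear, because $\Theta_d$ is a fixed
  $\kappa_0$-small object. Let $A\to\Gamma$ be a fibration.

  \emph{The map $\M_\Gamma A\to A\times_\Gamma A$ is a fibration.}
  Monomorphisms are generated by inclusions into quotients of cubes, so
  it is enough to fill a box for which $Q$ is a quotient of a cube. Such
  a box is finitely generated. To see this, note that every map of cubes
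  is a split epimorphism followed by a monomorphism, so that every sieve
  on a cube is generated by finitely many monomorphisms.

  By pulling back we may assume that $\Gamma=Q\times\I$ and that the
  lifting problem lies over the identity of $\Gamma$. Factor $A\to Q$ as
  a trivial cofibration $A\to A'$ followed by a fibration. The induced
  map $A\to A'\times\I$ over $Q\times\I$ is a trivial cofibration, so it
  has a retraction over $Q\times\I$. By functoriality of $\M$ and its
  stability under pullback, we may replace $A$ by $A'\times\I$. What
  remains is to solve a filling problem $(x,y,r,\varphi,h)$ in $\M A'$,
  in the context $Q$.

  The image of $h$ is generated by finitely many words, and these lie in
  $\M^d_QA'$ for some $d$. Let $K\subseteq A'$ be the union of the images
  of $x$ and $y$ and the supports of the letters of these words. Each
  word leads from the image of $x$ to the image of $y$, and there is at
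  least one word, so $K$ is connected. Lemma~\ref{lem:cover}, applied to
  the section $x\,r$, gives $f:Q\times\I^N\to A'$ whose image $J$
  contains $K$. The kernel of $f$ is an equivalence relation on $\I^N$
  in the context $Q$, with quotient $J$. Our problem is a problem in
  $\M^dJ$, so these data form a template $\theta$. If $z:J\to A'$ is the
  inclusion, then $i\mapsto[\theta,z,i]$ is a filler by~\eqref{eq:r1}.

  \emph{The map $\refl$ is a trivial cofibration.} It is enough to show
  that, for any fibration $C\to\M_\Gamma A$, a section $c$ of $C$ over
  $\refl$ extends to a section of $C$. For $n:\M A(y,y')$ put
  \[
    T(n)=(x:A)(m:\M A(x,y))\to C(m)\to C(m\cdot n).
  \]
  Composition of functions gives strictly associative maps
  $T(n)\times T(n')\to T(n\cdot n')$, with units in $T(\refl)$. Hence
  the triples $(n,\alpha,\beta)$ with $\alpha:T(n)$ and
  $\beta:T(n^{-1})$ form a path category $F$ on $A$, in which reversal
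  exchanges $\alpha$ and $\beta$. The projection $F\to\M_\Gamma A$ is a
  morphism of path categories. It is also a fibration, by the first part
  of the proof and (E2).

  We construct a morphism that is a section of this projection. On
  $\M^0A$ it is forced. Given it on $\M^dA$, it is prescribed on
  $\partial\Gen^dA$. We extend it along the box~\eqref{eq:gen}, and then
  to $\M^{d+1}A$ by freeness. Write $\alpha_n:T(n)$ for the resulting
  elements. Then $n\mapsto\alpha_n\,y\,\refl\,(c\,y)$ is a section of
  $C$. It extends $c$ because $\alpha_\refl$ is the unit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Universes from tiny cubes}
\label{sec:univ}

Let $B$ be a family over $X$, and let $X\to\Gamma$ be any map. An
\emph{action} of $\M_\Gamma X$ on $B$ assigns to each arrow $p:x\to y$ a
function $p_*:B\,x\to B\,y$, with $\refl_*=\id$ and
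$(p\cdot q)_*=q_*\circ p_*$. We do not require $p_*$ to be invertible.
Put
\[
  \Fun_B(x,y)=(B\,x\to B\,y)\times(B\,y\to B\,x).
\]
This is a path category on $X$, with reversal exchanging the two
components. An action is the same thing as a morphism
$\M_\Gamma X\to\Fun_B$ that is the identity on objects, namely
$p\mapsto(p_*,(p^{-1})_*)$. We use the same terminology for
$\M^d_\Gamma X$. If $B$ is a fibration, so is $\Fun_B\to X\times X$, and
hence $\Fill\,\Fun_B\to\Prob\,\Fun_B$ is a trivial fibration.

To classify actions we use the following construction
from~\cite[Section~5]{LOPS}.

\begin{lemma}[Licata, Orton, Pitts and Spitters]
  \label{lem:lops}
  Let $\wp\dashv\rt$ be an adjunction between categories with pullbacks,
  and let $C\to\wp Y$ be a map. Let $R\to Y$ be the pullback of
  $\rt C\to\rt\wp Y$ along the unit $Y\to\rt\wp Y$. Then lifts of a map
  $\chi:X\to Y$ to $R$ correspond to lifts of $\wp\chi$ to $C$,
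  naturally in $X$.
\end{lemma}
\begin{proof}
  A lift to $R$ is a map $X\to\rt C$ lying over $X\to Y\to\rt\wp Y$. Its
  transpose is a map $\wp X\to C$ lying over $\wp\chi$.
\end{proof}

We apply this to the functor
\[
  \wp X=\coprod_{N\in\N}X^{\I^N}.
\]
Exponentiation by $\I^N$ is precomposition with $(-)\times\I^N$, so
$\wp$ preserves colimits and has a right adjoint. This is where tinyness
enters.

Two points need care. First, a generator $[\theta,z,i]$ is determined by
a template and a cube, but only some cubes factor through $J_\theta$.
Whether a cube in $X$ does so cannot be read off from its image in a
universe. We therefore record a filler for every cube whose \emph{image}
factors through $J_\theta$, although some of these fillers will never be
used. Second, the problem that a filler has to solve depends on the
action at smaller depths. We therefore build a tower. The surplus
choices do no harm because they can always be extended along
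monomorphisms, which is the property that Shulman~\cite{Shulman} calls
relative acyclicity.

\begin{theorem}[\textbf{Universe construction}]
  \label{thm:univ}
  Fix a level $n$. There is a trivial fibration $\U\to\V_n$ in $\cSet$,
  with $\U$ being $\kappa_{n+1}$-small, and an action $\coe$ of $\M\U$
  on the pullback of $\El$, with the following property. Let
  $q:X\to\Gamma$ be any map and let $B\to X$ be a $\kappa_n$-small
  fibration with an action of $\M_\Gamma X$. Then there are a map
  $\code:X\to\U$ and an isomorphism $B\cong\code^*\El$ under which
  \[
    p_*=\coe(\M\,\code\,(p))\qquad\text{for all $p$ in $\M_\Gamma X$.}
  \]
  In particular $\U$ is fibrant and $\El\to\U$ is univalent.
\end{theorem}
\begin{proof}
  We construct trivial fibrations $\cdots\to\U^1\to\U^0=\V_n$ together
  with actions $\coe^d$ of $\M^d\U^d$ on $\El$. For $d=0$ there is only
  one action. Suppose that $\U^d$ and $\coe^d$ are given.

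  \emph{The structure to be classified.} For $\chi:X\to\U^d$ define
  \[
    W_\chi=\{(\theta,u)\mid\theta:\Theta_d,\ u:\I^{N_\theta}\to X,\
    \chi\circ u\text{ factors through }J_\theta\}.
  \]
  An element $(\theta,u)$ gives a map $J_\theta\to\U^d$. Applying $\M^d$
  of this map, and then $\coe^d$, to the problem contained in $\theta$
  defines a map
  \begin{equation}
    \label{eq:W}
    W_\chi\to\Prob\,\Fun_\El.
  \end{equation}
  If $u$ is constant, then $(\theta,u)$ belongs to $W_\chi$ and the
  resulting problem consists of identity functions, so it has the
  identity filler. A \emph{$d$-structure} on $\chi$ is a lift
  of~\eqref{eq:W} to $\Fill\,\Fun_\El$ that chooses the identity filler
  whenever $u$ is constant. Since
  $\Fill\,\Fun_\El\to\Prob\,\Fun_\El$ is a trivial fibration, we have:
  \begin{quote}
    $(\ast)$ Suppose that a lift of~\eqref{eq:W} is given on a subobject
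    of $W_\chi$ containing all $(\theta,u)$ with $u$ constant, and that
    it takes the identity value on these. Then it extends to a
    $d$-structure.
  \end{quote}

  \emph{The classifier.} Define $C\to\wp\U^d$ internally as follows. Its
  fibre over $P:\I^N\to\U^d$ is the product, over all templates $\theta$
  with $N_\theta=N$ such that $P$ factors through $J_\theta$, of the type
  of fillers for the problem determined by $\theta$ and $P$. Lifts
  of~\eqref{eq:W} are then the same as lifts of $\wp\chi$ to $C$. By
  Lemma~\ref{lem:lops} they are classified by an object $R\to\U^d$.

  There are two maps $\N\times R\to C$. One is the generic lift
  restricted to constant cubes, and the other chooses identity fillers.
  Let $\U^{d+1}$ be the equalizer of their transposes $R\to C^\N$. Then
  lifts of $\chi$ to $\U^{d+1}$ correspond naturally to $d$-structures on
  $\chi$.

  The map $\U^{d+1}\to\U^d$ is a trivial fibration. For let
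  $X'\subseteq X$, and let a $d$-structure on $\chi|_{X'}$ be given. A
  cube of $X'$ that is constant in $X$ is constant in $X'$. So the given
  structure is compatible with the identity fillers on the constant
  cubes of $X$, and $(\ast)$ extends it to $X$.

  \emph{The action.} Let $\sigma$ be the generic $d$-structure, on the
  projection $\U^{d+1}\to\U^d$. On $\M^d\U^{d+1}$ define $\coe^{d+1}$ by
  composing this projection with $\coe^d$. Given
  $z:J_\theta\to\U^{d+1}$, let $u$ be its composite with
  $\I^{N_\theta}\to J_\theta$, and put
  \[
    \coe^{d+1}[\theta,z,i]=\sigma(\theta,u)\,i.
  \]
  Relation~\eqref{eq:r1} is respected because $\sigma(\theta,u)$ is a
  filler. Relation~\eqref{eq:r2} is respected because $\sigma$ chooses
  identities on constant cubes. This completes the recursion.

  Let $\U$ be the limit of the tower. Then $\U\to\V_n$ is a trivial
  fibration, and $\U$ is $\kappa_{n+1}$-small by inaccessibility. The
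  actions $\coe^d$ pull back to compatible actions of the $\M^d\U$, which
  together form $\coe$.

  \emph{Classification.} Given $B$ and its action, use (E3) to choose
  $\chi^0:X\to\U^0$ with $B\cong(\chi^0)^*\El$. Suppose that we have a
  lift $\chi^d$ along which $\coe^d$ pulls back to the given action of
  $\M^d_\Gamma X$. Let $W'\subseteq W_{\chi^d}$ consist of those
  $(\theta,u)$ for which $q\circ u$ is constant and $u$ itself factors
  through a map $z:J_\theta\to X$. For such a pair, $[\theta,z,i]$ is an
  arrow of $\M^{d+1}_\Gamma X$, and we assign to $(\theta,u)$ the
  function
  \[
    i\mapsto\bigl([\theta,z,i]_*,\ ([\theta,z,i]^{-1})_*\bigr).
  \]
  This fills the required problem, by~\eqref{eq:r1} and the hypothesis
  on $\chi^d$. All pairs with $u$ constant lie in $W'$, and they receive
  the identity filler by~\eqref{eq:r2}. So $(\ast)$ extends the
  assignment to a $d$-structure, which gives a lift $\chi^{d+1}$.

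  By construction, $\coe^{d+1}$ pulls back along $\chi^{d+1}$ to the
  given action on $\M^d_\Gamma X$ and on the new generators. It therefore
  does so on all of $\M^{d+1}_\Gamma X$. Take $\code=(\chi^d)_{d\in\N}$.

  Finally,  fibrancy and univalence pass from $\V_n$ to $\U$ along the trivial
  fibration.
\end{proof}

\begin{remark}
  As in~\cite{LOPS}, the classification property is a global one. It
  applies to a fibration and an action given over the whole of $X$. We
  do not claim that $\code$ is an internal function of these data, nor
  that it is unique. This is enough for interpreting type theory, since
  each type former needs to be classified only once, in its generic
  context.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{sec:app}

\paragraph{From path systems to models.}
Let $\E$ be $\cSet$ or $\sSet$, equipped with a path system $\Pa$.
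Suppose that for each $n$ we have a trivial fibration $\U_n\to\V_n$, with
$\U_n$ being $\kappa_{n+1}$-small. Suppose also that we have an operation
$\coe$ sending each arrow $p:B\to B'$ of $\Pa\U_n$ to a function
$\El\,B\to\El\,B'$, with $\coe(\refl)=\id$. For $X\to\Gamma$, a map
$B:X\to\U_n$ and an arrow $p$ of $\Pa_\Gamma X$, write
\[
  B_*(p)=\coe(\Pa B\,(p)).
\]

Let $\U_m^+$ be the image of $\El\to\U_m$, which is a summand of $\U_m$.
We consider the following \emph{generic families}, each with an
\emph{expected transport}.
\begin{itemize}
\item Over $\U_m^+\times\U_n$, with projections $B$ and $C$, the families
  $\El\,B\times\El\,C$ and $\El\,B\to\El\,C$. Along an arrow $p$ of
  $\Pa(\U_m^+\times\U_n)$ the expected transports are
  $B_*(p)\times C_*(p)$ and $h\mapsto C_*(p)\circ h\circ B_*(p^{-1})$.
\item Over $\U_m\times\U_n$, the family $\El\,B+\El\,C$, with expected
  transport $B_*(p)+C_*(p)$.
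\item Over $D=\El\times_{\U_n}\El$, with projections $\pi_1$ and $\pi_2$,
  the family $\Pa_{\U_n}\El$. Here we specify an expected transport only
  along arrows $p$ of $\Pa_{\U_n}D$. It is
  $q\mapsto(\Pa\pi_1\,p)^{-1}\cdot q\cdot\Pa\pi_2\,p$.
\end{itemize}
A \emph{good code} for a generic family is a presentation of it as the
pullback of $\El$ along a map $F$ into the appropriate universe, such
that $F_*(p)$ is the expected transport.

\begin{proposition}
  \label{prop:model}
  If all the generic families have good codes, then $\E$ carries a
  non-trivial model of $\TT$ that satisfies every law in
  Fig.~\ref{fig:laws} other than \textup{(comp)} and \textup{(canc)}. It
  satisfies \textup{(comp)} if $\coe$ preserves composition. It satisfies
  \textup{(canc)} if every $\Pa A$ is a groupoid with inverse $(-)^{-1}$.
\end{proposition}
\begin{proof}
  We use Voevodsky's method~\cite[Section~1]{KL}. A type of level $n$ in
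  context $\Gamma$ is a map $\Gamma\to\U_n$, and its terms are the
  sections of the pullback of $\El$. Each type former, constructor and
  eliminator is chosen once, in its generic context, which makes it
  stable under substitution. By (E2) and (E3) this interprets the type
  formers other than $\Id$, and the universes. By (P3) we may interpret
  $\Id$ as $\Pa$. The univalence axiom holds because $\El\to\U_n$ is
  univalent, a property that does not depend on the choice of path
  objects. The empty type has no global element. Two of the choices have
  to be made with care.

  \emph{Codes.} We interpret $+$ and $\Id$ by their good codes. The map
  $(B,C)\mapsto(B,\lambda\_.C)$ from $\U_m^+\times\U_n$ to the generic
  context for $\Sigma$ and $\Pi$ is monic, because $\El\to\U_m^+$ is
  epic. By (E3) and the triviality of the fibrations $\U_k\to\V_k$, the
  good codes for $\times$ and $\to$ extend along this map to codes for
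  $\Sigma$ and $\Pi$. Over the complement of $\U_m^+$, the types
  $B\times C$ and $B\to C$ have at most one element, so there the
  transport is automatically the expected one.

  \emph{The eliminator $\mathsf{J}$.} Its generic context $\Gamma_J$
  consists of a type $A$, an element $x:A$, a family $C$ over
  $\Sigma_y\Pa A(x,y)$, and an element $c:C(x,\refl)$. Let
  $S\to\Gamma_J$ be the family $\Sigma_y\Pa A(x,y)$. By (P3) this is a
  trivial fibration, with section $\refl$. Let $\Gamma_1$ be the
  analogous context in which $C$ is replaced by a family $B$ over $A$.
  Let $\Gamma_0\subseteq\Gamma_J$ be the image of the map
  $\Gamma_1\to\Gamma_J$ given by $C=B\circ\fst$.

  Over $\Gamma_1$ we have the term $(y,p)\mapsto B_*(p)\,c$. We claim
  that it descends to $S|_{\Gamma_0}$. Suppose that
  $B\circ\fst=B'\circ\fst$ in some context. Then $B$ and $B'$ agree on
  the image $A_0$ of the fibration $\fst:\Sigma_y\Pa A(x,y)\to A$. This
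  image is a summand containing $x$. By (P2) the arrow $p$ comes from
  $\Pa A_0$, so $B_*(p)=B'_*(p)$, as required.

  The descended term agrees with $c$ on $\refl$. Together they give a
  section of $C$ over the subobject $\Gamma_J\cup S|_{\Gamma_0}$ of $S$.
  The map $\Gamma_J\to\Gamma_J\cup S|_{\Gamma_0}$ is a pushout of the
  trivial cofibration $\Gamma_0\to S|_{\Gamma_0}$. By two-out-of-three,
  the inclusion $\Gamma_J\cup S|_{\Gamma_0}\subseteq S$ is a trivial
  cofibration. We interpret $\mathsf{J}$ by an extension of the section
  to $S$.

  \emph{The laws.} With these choices $\tr^B(p,b)=B_*(p)\,b$. For
  $f,g:A\to C$ in context $\Gamma$, the map $\langle f,g\rangle:A\to D$
  lies over the map $\Gamma\to\U_n$ given by $C$. So goodness of the code
  for $\Id$ gives
  \[
    \tr^{z.\Id(f\,z,g\,z)}(p,q)=(\Pa f\,p)^{-1}\cdot q\cdot\Pa g\,p,
  \]
  where the operations on the right are those of $\Pa C$. By (P1), a
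  constant function sends every arrow to $\refl$. Substituting
  in~\eqref{eq:ops}, we find that the syntactic $p\cdot q$, $p^{-1}$ and
  $\ap_f$ are interpreted by composition, reversal and $\Pa f$.

  The first line of Fig.~\ref{fig:laws} now holds because $\Pa A$ is a
  path category. The laws for $\ap$, for $\tr^{B\circ f}$ and for
  constant families follow from the functoriality of $\Pa$ and (P1). The
  laws for the type formers follow from goodness of the codes. The last
  two assertions of the proposition are immediate.
\end{proof}

\paragraph{Functorial transport.}
Theorem~\ref{thm:univ} supplies good codes directly.

\begin{theorem}
  \label{thm:model1}
  Cartesian cubical sets carry a non-trivial model of $\TT$ satisfying
  all the laws in Fig.~\ref{fig:laws} except \textup{(canc)}.
\end{theorem}
\begin{proof}
  Take $\Pa=\M$, and take $\U_n$ and $\coe$ from Theorem~\ref{thm:univ}.
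  Each expected transport is an action. For products and sums this is
  clear. For function and identity types it follows from
  $(p\cdot p')^{-1}=p'^{-1}\cdot p^{-1}$. Theorem~\ref{thm:univ}
  therefore provides good codes; in the case of identity types we apply
  it to $D\to\U_n$. Now use Proposition~\ref{prop:model}.
\end{proof}

\begin{remark}
  No homotopy types are lost in this model, since every
  $\kappa_n$-small fibration is isomorphic to a type. Note also that the
  universes were built without reference to any type former. A further
  type former whose generic instance has a functorial transport can be
  added, with that transport as a judgemental rule, by one more
  application of Theorem~\ref{thm:univ}.
\end{remark}

\paragraph{Strict inverses.}
For the second model we work in $\sSet$, where no fillers need to be
adjoined because simplicial groups are Kan complexes. For $X\to\Gamma$
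and a simplicial set $T$, let $X^T_\Gamma$ be the fibrewise exponential.
Define $\G_\Gamma X$ to be, in each dimension, the free groupoid on the
reflexive graph $X^{\Delta^1}_\Gamma\rightrightarrows X$. Its arrows are
the reduced words in non-constant paths and their inverses. This is a
variant of Milnor's model for the loop space~\cite{Milnor}. From the
description by reduced words, $\G$ is functorial, commutes with pullback
along maps of contexts, and satisfies (P1) and (P2). It also preserves
monomorphisms and intersections of subobjects, and
$\G_\Gamma X\to\G X$ is monic.

\begin{lemma}
  \label{lem:G}
  For every map $X\to\Gamma$, the inclusion $\refl:X\to\G_\Gamma X$ is a
  trivial cofibration. Moreover $\G$ is a path system on $\sSet$.
\end{lemma}
\begin{proof}
  Let $G_l\subseteq\G_\Gamma X$ consist of the words of length at most
  $l$, so that $G_0=X$. Then $G_l$ is obtained from $G_{l-1}$ by
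  attaching a copy of $X^T_\Gamma$ for each zigzag $T$ of $l$ edges. It
  is attached along the subobject $Z_T$ of non-reduced words, so it is
  enough to show that $Z_T\to X^T_\Gamma$ is a weak equivalence.

  Now $Z_T$ is a non-empty finite union of subobjects. Each of them says
  either that one edge is constant, or that two adjacent edges of
  opposite orientation are equal. Collapsing an edge of a tree, or
  folding together two edges with a common source or a common target,
  gives a tree. So every intersection of these subobjects has the form
  $X^{T'}_\Gamma$ for a finite tree $T'$. Contracting the edges of $T'$
  one at a time shows that $X\to X^{T'}_\Gamma$ is a homotopy
  equivalence. By induction on the number of subobjects in the union,
  $X\to Z_T$ is a weak equivalence, and hence so is
  $Z_T\to X^T_\Gamma$. This proves the first claim.

  It remains to show that $\G_\Gamma A\to A\times_\Gamma A$ is a Kan
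  fibration when $A\to\Gamma$ is one; smallness is clear. For this we may
  assume $\Gamma=\Delta^k$. Choose a trivial cofibration from the total
  space $A$ to a Kan complex $K$. Then $A\to K\times\Delta^k$ is a
  trivial cofibration over $\Delta^k$, and so it has a retraction over
  $\Delta^k$. It is therefore enough to treat $\G K\to K\times K$.

  Let $h:\Lambda^m_j\to\G K$ lie over $(x,y):\Delta^m\to K\times K$, and
  let $a$ be the $j$th vertex of $x$. The $j$th vertex of $y$ is joined
  to $a$ by a word, and hence by an edge. Since
  $K^{\Delta^1}\to K\times K$ is a Kan fibration, there are
  $u,w:\Delta^m\to K^{\Delta^1}$ leading from the constant simplex $a$ to
  $x$ and to $y$ respectively. Then $u\cdot h\cdot w^{-1}$ is a horn in
  the simplicial group $\G K(a,a)$. It has a filler $g$ by Moore's
  theorem~\cite[Lemma~I.3.4]{GJ}, and $u^{-1}\cdot g\cdot w$ fills $h$.
\end{proof}

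By Theorem~\ref{thm:nogo}, transport along $\G$ cannot be an action, and
so we cannot specify it letter by letter. Instead we make the universe
record which type former produced each simplex, and define $\coe$ by
recursion on that record. For this we use Lemma~\ref{lem:lops} with the
cocontinuous functor $\wp:\sSet\to\mathbf{Set}$ that sends $X$ to the set
of all its simplices. Taking $C=\wp\V_n\times\N\times\kappa_n$ gives
\[
  \U_n=\V_n\times\rt(\N\times\kappa_n).
\]
A map $X\to\U_n$ is a map $X\to\V_n$ together with an arbitrary
assignment, to each simplex of $X$, of a \emph{rank} in $\N$ and a
\emph{label} in $\kappa_n$. Such assignments extend along monomorphisms,
so $\U_n\to\V_n$ is a trivial fibration. The \emph{height} of a simplex
of $\U_n$ is the largest rank of any of its vertices. The simplices of
height at most $h$ form a subobject $\U_n^{\le h}$, and we put
$\U_n^{\le-1}=\emptyset$.

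\begin{theorem}
  \label{thm:model2}
  Simplicial sets carry a non-trivial model of $\TT$ satisfying all the
  laws in Fig.~\ref{fig:laws} except \textup{(comp)}.
\end{theorem}
\begin{proof}
  Take $\Pa=\G$. For each generic family, with base $D_F$ say, we choose
  a code $F:D_F\to\U_n$ as follows. Its component in $\V_n$ comes from
  (E3). The bases of the families with target $\U_n$ have at most
  $\kappa_n$ simplices in all, and we give these simplices pairwise
  distinct labels. Then the codes $F$ are monic and have pairwise
  disjoint images. For $\Id$ we give every simplex rank $0$. For
  $\times$, $\to$ and $+$, the rank of a simplex $(B,C)$ is one more than
  the larger of the heights of $B$ and $C$.

  Put $D_F^{h}=F^{-1}(\U_n^{\le h})$. For the three binary type formers,
  both projections out of $D_F^h$ land in height at most $h-1$. Let
  $G_F^h$ be $\G(D_F^h)$ for these formers, and let it be
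  $\G_{\U_n}(D_F^h)$ for $\Id$. We regard $G_F^h$ as a subobject of
  $\G(\U_n^{\le h})$ by means of $F$.

  We now define $\coe$ on $\G(\U_n^{\le h})$ by induction on $h$, for all
  $n$ at once, so that it is the identity on $\refl$ and is the expected
  transport on each $G_F^h$. By the remark about projections, these
  expected transports involve only values of $\coe$ that are already
  defined. So $\coe$ is prescribed on
  \[
    K=\U_n^{\le h}\ \cup\ \G(\U_n^{\le h-1})\ \cup\ \bigcup_FG_F^h.
  \]
  The $G_F^h$ are pairwise disjoint, and $G_F^h$ meets the union of the
  first two parts in $D_F^h\cup G_F^{h-1}$. The prescriptions agree
  there, because expected transports along $\refl$ are identities and by
  the induction hypothesis.

  By Lemma~\ref{lem:G} and two-out-of-three, each inclusion
  $D_F^h\cup G_F^{h-1}\subseteq G_F^h$ is a trivial cofibration. The
  inclusion $\U_n^{\le h}\subseteq K$ is a composite of pushouts of these
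  maps and of $\U_n^{\le h-1}\to\G(\U_n^{\le h-1})$, so it is a trivial
  cofibration. By Lemma~\ref{lem:G} and two-out-of-three again, so is
  $K\subseteq\G(\U_n^{\le h})$. The family $\El\,B\to\El\,B'$ over
  $\U_n\times\U_n$ is a Kan fibration, and hence $\coe$ extends from $K$
  to $\G(\U_n^{\le h})$.

  Every word involves only finitely many vertices, so this defines $\coe$
  on all of $\G\U_n$. The codes $F$ are good by construction, and
  Proposition~\ref{prop:model} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Univalence leaves room for a good deal of strictness in the algebra of
paths. Identity types may be strict groupoids on which every function
acts as a strict functor. Alternatively they may be strict categories
with an involution, which in addition act strictly on every family of
types. In both cases transport can compute in product, function, sum and
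identity types. What univalence forbids is having strict inverses and a
strict action at the same time.

We have not treated the rules for transport in dependent $\Sigma$- and
$\Pi$-types, whose statements involve lifted paths, nor a judgemental
computation rule for univalence. Our constructions use classical logic
and take every monomorphism to be a cofibration. It remains to be seen
whether either of the two maximal theories has a computational
interpretation, and whether they are conservative over HoTT in the sense
of~\cite{Bocquet}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\small

\bibitem{unimath} The agda-unimath library, modules on Yoneda identity
  types and computational identity types.

\bibitem{ABCHFL} C.~Angiuli, G.~Brunerie, T.~Coquand, R.~Harper,
  K.-B.~Hou (Favonia) and D.~R.~Licata. Syntax and models of Cartesian
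  cubical type theory. \emph{Math.\ Struct.\ Comput.\ Sci.} 31(4), 2021.

\bibitem{Awodey} S.~Awodey. Cartesian cubical model categories.
  arXiv:2305.00893.

\bibitem{BF} B.~van den Berg and E.~Faber. \emph{Effective Kan
    Fibrations in Simplicial Sets}. Lecture Notes in Mathematics 2321,
  Springer, 2022.

\bibitem{BG} B.~van den Berg and R.~Garner. Topological and simplicial
  models of identity types. \emph{ACM Trans.\ Comput.\ Log.} 13(1), 2012.

\bibitem{Bocquet} R.~Bocquet. Coherence of strict equalities in dependent
  type theories. arXiv:2010.14166.

\bibitem{CCHM} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg. Cubical
  type theory: a constructive interpretation of the univalence axiom. In
  \emph{TYPES 2015}, LIPIcs 69, 2018.

\bibitem{DCSK} K.~D'Angelo, L.~Cohen, L.~Serafin and D.~Kozen. Strict
  equality in higher identity types: axioms, completeness, decidability.
  arXiv:2610.28906.

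\bibitem{GJ} P.~G.~Goerss and J.~F.~Jardine. \emph{Simplicial Homotopy
    Theory}. Birkh\"auser, 1999.

\bibitem{HS} M.~Hofmann and T.~Streicher. The groupoid interpretation of
  type theory. In \emph{Twenty-Five Years of Constructive Type Theory},
  Oxford University Press, 1998.

\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine. The simplicial model of
  univalent foundations (after Voevodsky). \emph{J.~Eur.\ Math.\ Soc.}
  23(6), 2021.

\bibitem{Lawvere} F.~W.~Lawvere. Diagonal arguments and cartesian closed
  categories. In Lecture Notes in Mathematics 92, Springer, 1969.

\bibitem{LOPS} D.~R.~Licata, I.~Orton, A.~M.~Pitts and B.~Spitters.
  Internal universes in models of homotopy type theory. In
  \emph{FSCD 2018}, LIPIcs 108, 2018. arXiv:1801.07664.

\bibitem{Milnor} J.~Milnor. Construction of universal bundles, I.
  \emph{Ann.\ of Math.} 63, 1956.

\bibitem{OP} I.~Orton and A.~M.~Pitts. Models of type theory based on
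  Moore paths. \emph{Log.\ Methods Comput.\ Sci.} 15(1), 2019.

\bibitem{Shulman} M.~Shulman. All $(\infty,1)$-toposes have strict
  univalent universes. arXiv:1904.07004.

\bibitem{Swan} A.~W.~Swan. An algebraic weak factorisation system on
  01-substitution sets: a constructive proof. \emph{J.~Log.\ Anal.} 8,
  2016.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type
    Theory: Univalent Foundations of Mathematics}. Institute for Advanced
  Study, 2013.

\bibitem{Warren} M.~A.~Warren. The strict $\omega$-groupoid
  interpretation of type theory. In \emph{Models, Logics, and
    Higher-Dimensional Categories}, American Mathematical Society, 2011.

\end{thebibliography}
\end{document}
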